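\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\p}{\partial}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\supp}{\operatorname{supp}}

\title{A short existence proof for the mean field equation\\
on a compact Riemann surface with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\Sigma,g)$ be a compact Riemann surface with smooth boundary and $h$ a positive smooth
function. Li, Sun and Yang showed that the mean field equation with weight $h$ is solvable under
the Dirichlet condition for $\rho\in(8k\pi,8(k+1)\pi)$ if $\Sigma$ is not simply connected, and
under the Neumann condition for $\rho\in(4k\pi,4(k+1)\pi)$ on every $\Sigma$. We give a short,
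self-contained proof of both theorems. An explicit iteration replaces the min-max values, the
monotonicity trick and the deformation flow. The Brouwer degree in $\C^k$ replaces the topology of
barycenter spaces. One integral identity gives compactness in the interior and on the boundary.
\end{abstract}

\section{Introduction}

The mean field equation describes conformal metrics of prescribed Gaussian curvature \cite{KW} and
statistical equilibria of point vortices \cite{CLMP}. For large values of its parameter $\rho$ the
associated functional is unbounded below, and solutions are sought as saddle points. For the
Dirichlet problem on a planar domain with a hole, Ding-Jost-Li-Wang \cite{DJLW} found them when
$\rho\in(8\pi,16\pi)$. Chen-Lin \cite{ChenLin} reached all $\rho\notin8\pi\mathbb N$ by computing
the Leray-Schauder degree from sharp estimates of bubbling solutions.

On closed surfaces, Djadli \cite{Djadli} gave a variational proof based on the scheme of
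Djadli-Malchiodi \cite{DM}. In that scheme, low sub-levels of the functional are first projected
onto a space of formal barycenters. Next, this space is shown to be non-contractible, which yields
a min-max value. Then Struwe's monotonicity trick \cite{Struwe}, or Lucia's deformation lemma
\cite{Lucia}, produces solutions for a dense set of parameters. Finally, blow-up analysis
\cite{BM,LS} gives the remaining parameters. Li-Sun-Yang \cite{LSY} adapted the scheme to surfaces
with boundary, and the purpose of this note is to prove their two theorems more simply.

Throughout, $\overline\Sigma=\Sigma\cup\p\Sigma$ is connected, $\Sigma$ is its interior,
$\p\Sigma\neq\varnothing$, and $\Delta_g=-\operatorname{div}_g\nabla_g$.

\begin{theorem}[\cite{LSY}]\label{thm1}
Let $(\Sigma,g)$ be a compact Riemann surface with smooth boundary that is not simply connected,
and let $h$ be smooth and positive on $\overline\Sigma$. For every $k\in\mathbb N^*$ and every
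$\rho\in(8k\pi,8(k+1)\pi)$ there is a smooth solution of
\begin{equation}\label{Dir}
\Delta_gu=\rho\frac{he^u}{\int_\Sigma he^udv_g}\quad\text{in }\Sigma,\qquad
u=0\quad\text{on }\p\Sigma.
\end{equation}
\end{theorem}

The main simplification is Lemma \ref{dense}. Write the functionals as
$J_s(u)=\frac12\|u\|^2-sL(u)$, where $L$ is convex, and let $Tu$ be the point of the segment
$\{s\nabla L(u):a\le s\le\rho\}$ nearest to $u$. The map $T$ decreases all the $J_s$,
$a\le s\le\rho$, at once. So an orbit on which $J_\rho$ stays bounded below is bounded in norm,
and it leads to a fixed point of $T$, that is, to a solution for some $s\in[a,\rho]$. To find
long orbits of this kind, we follow $k$ complex moments of $e^u$ and use the Brouwer degree. No
projection onto barycenters and no computation of their homology is needed.

The same argument treats the Neumann problem. Here $\mathbf v$ is the outward unit normal.

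\begin{theorem}[\cite{LSY}]\label{thm2}
Let $(\Sigma,g)$ be any compact Riemann surface with smooth boundary, and let $h$ be smooth and
positive on $\overline\Sigma$. For every $k\in\mathbb N^*$ and every $\rho\in(4k\pi,4(k+1)\pi)$
there is a smooth solution of
\begin{equation}\label{Neu}
\Delta_gu=\rho\left(\frac{he^u}{\int_\Sigma he^udv_g}-\frac1{|\Sigma|}\right)\quad\text{in }\Sigma,
\qquad \frac{\p u}{\p\mathbf v}=0\quad\text{on }\p\Sigma.
\end{equation}
\end{theorem}

Battaglia \cite{Battaglia} had treated the Neumann problem on planar domains through the homology
of weighted barycenters, and had indicated the extension to surfaces. Ahmedou-Hu-Wang \cite{AHW}
computed the Leray-Schauder degree of \eqref{Neu}. It is zero on the disc for $\rho>8\pi$, so it
does not give all of Theorem \ref{thm2}. In our proof, the disc and all other surfaces are handled
by adding one term to the last moment, see \eqref{F2}.

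Several of the ideas used below are due to others. The closest work on the topological side is
that of Bartolucci-Malchiodi \cite{BaM}, who used moments in $\C^k$ of measures on a circle to
set up a min-max scheme for singular Liouville equations. Retracting the surface onto a curve is a
device of Battaglia-Jevnikar-Malchiodi-Ruiz \cite{BJMR}, and Lemma \ref{cara} goes back to
Carath\'eodory \cite{Car}. Lemma \ref{conc} is a form of the inequality of Chen-Li \cite{ChenLi},
proved by concentration-compactness in the manner of Chang-Hang \cite{CH}. The compactness proof
combines the symmetrization method of Senba-Suzuki \cite{SS} and Ohtsuka-Suzuki \cite{OS} with an
estimate of Brezis-Merle \cite{BM}. Lemma \ref{dense} is a discrete counterpart of Lucia's lemma
\cite{Lucia}; flows that decrease two functionals together appear in \cite{ATW,AFHZ}. The map $T$
joins the iteration for differences of convex functions \cite{PL} to the common descent direction
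of multi-objective optimization \cite{Des}. We have not seen it used to find saddle points.

We also mention that Malchiodi-Malizia-Martinazzi \cite{MMM} recently removed the monotonicity
trick on closed surfaces in another way. They proved the Palais-Smale condition for
$\rho\notin8\pi\mathbb N$ by an analysis of bubble trees and necks, which is not needed here.

Theorem \ref{thm1} is proved in Section \ref{sec2} and Theorem \ref{thm2} in Section \ref{sec3}.
Besides linear elliptic theory, isothermal coordinates and elementary topology, we use only
Moser's inequality \cite{Moser} on the unit disc $\B\subset\mathbb R^2$,
\begin{equation}\label{MT}
\log\int_\B e^vdx\le\frac1{16\pi}\int_\B|\nabla v|^2dx+C,\qquad v\in W^{1,2}_0(\B),
\end{equation}
and its usual consequence that $u_n\rightharpoonup u$ in $W^{1,2}(\Sigma)$ implies
$e^{u_n}\to e^u$ in $L^q(\Sigma)$ for all $q<\infty$. A \emph{chart at} $p\in\overline\Sigma$ is
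an isothermal coordinate system, smooth on the closure of its domain, that identifies $p$ with $0$
and a neighborhood of $p$ with $D$. Here $D=\B$ if $p\in\Sigma$, and $D=\B\cap\{x_2\ge0\}$ if
$p\in\p\Sigma$. The neighborhood can be taken arbitrarily small. We put $D_r=D\cap\{|x|<r\}$ and
$\bar x=(x_1,-x_2)$. We pass to subsequences without relabeling, and the constant $C$ may change
from line to line.

\section{The Dirichlet boundary value problem}\label{sec2}

Fix $\rho\in(8k\pi,8(k+1)\pi)$. Let $H=W_0^{1,2}(\Sigma)$, with inner product
$\langle u,v\rangle=\int_\Sigma\nabla_gu\cdot\nabla_gv\,dv_g$ and norm $\|\cdot\|$, and set
\begin{equation}\label{J}
L(u)=\log\int_\Sigma he^udv_g,\qquad J_s(u)=\frac12\|u\|^2-sL(u).
\end{equation}
The functional $L$ is $C^1$, is bounded on bounded sets, and is convex by H\"older's inequality.
Its gradient, given by $\langle\nabla L(u),v\rangle=\int_\Sigma he^uv\,dv_g/\int_\Sigma he^udv_g$,
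is compact: it maps bounded sets to relatively compact sets. By elliptic regularity, the critical
points $u=s\nabla L(u)$ of $J_s$ are smooth solutions of \eqref{Dir} with parameter $s$.

We prove compactness in Section \ref{2.1}, bound $J_\rho$ from below under a moment condition in
Section \ref{2.2}, and construct test functions in Section \ref{2.3}. The iteration is carried out
in Section \ref{2.4}, and the proof ends in Section \ref{2.5}. Two constants, $\tau$ and $\omega$,
are kept as letters, since they take other values in Section \ref{sec3}.

\subsection{Compactness analysis}\label{2.1}

\begin{lemma}\label{compact}
If $\rho_n\to\rho$ and $u_n$ is a critical point of $J_{\rho_n}$, then a subsequence of $(u_n)$
converges in $H$ to a critical point of $J_\rho$.
\end{lemma}

\begin{proof}
Let $Z_n=\int_\Sigma he^{u_n}dv_g$ and $\mu_n=\rho_nZ_n^{-1}he^{u_n}dv_g$. We may assume that
$\mu_n$ converges weakly to a measure $\mu$ on $\overline\Sigma$, of total mass $\rho$.

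\smallskip\noindent\emph{Step 1. A local representation.}
Define $w_n\in H$ by $\langle w_n,v\rangle=\int_\Sigma v\operatorname{sign}(u_n)dv_g$ for all
$v\in H$. Elliptic estimates give $|w_n|\le C$. Hence
$\|u_n\|_{L^1}=\langle u_n,w_n\rangle=\int w_nd\mu_n\le C$, and $Z_n\ge1/C$ by Jensen's inequality.

Take a chart at $p$. Put $\tau=0$ if $p\in\Sigma$ and $\tau=-1$ if $p\in\p\Sigma$, and write
\begin{equation}\label{rep}
u_n(x)=\int_DN(x,y)\,d\mu_n(y)+R_n(x),\qquad
N(x,y)=-\frac1{2\pi}\big(\log|x-y|+\tau\log|x-\bar y|\big).
\end{equation}
The functions $R_n$ are harmonic and bounded in $L^1(D)$. If $p\in\p\Sigma$ they vanish on
$\{x_2=0\}$, and so extend harmonically to $\B$ by odd reflection. Therefore
\begin{equation}\label{R}
\|R_n\|_{C^1(D_{1/2})}\le C.
\end{equation}
Since $|x-y|\le|x-\bar y|\le2$ in the half disc, for each of the values $\tau=0,\pm1$ we have
\begin{equation}\label{N}
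-C\le N(x,y)\le\frac1\pi\log\frac2{|x-y|}\qquad\text{on }D\times D.
\end{equation}

\smallskip\noindent\emph{Step 2. The mass $m=\mu(\{p\})$ satisfies}
\begin{equation}\label{mass}
(1+\tau)m^2=8\pi m.
\end{equation}
Choose $\epsilon_n\to0$ so slowly that $\mu_n(D_{\epsilon_n})\to m$. Then
\begin{equation}\label{neck}
\lim_{r\to0}\limsup_{n\to\infty}\mu_n(D_r\setminus D_{\epsilon_n})=0.
\end{equation}
Let $X_n(x)=\eta(|x|/\epsilon_n)\,x$, where $0\le\eta\le1$ is smooth, $\eta=1$ on $[0,1]$ and
$\eta=0$ on $[2,\infty)$. These vector fields are uniformly Lipschitz, are tangent to $\{x_2=0\}$,
and satisfy $|X_n|\le2\epsilon_n$ and $X_n(\bar x)=\overline{X_n(x)}$. In the chart, $\mu_n$ is a
constant multiple of $e^{u_n+\psi}dx$, with $\psi$ smooth and independent of $n$. Insert
\eqref{rep} into $\int_D\operatorname{div}(e^{u_n+\psi}X_n)dx=0$. This gives
\begin{align}
\int_D\big(\operatorname{div}X_n+X_n\cdot\nabla(\psi+R_n)\big)d\mu_n
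&=-\iint_{D\times D}X_n(x)\cdot\nabla_xN(x,y)\,d\mu_n(x)d\mu_n(y)\notag\\
&=\frac1{4\pi}\iint_{D\times D}\big(Q_n(x,y)+\tau Q_n(x,\bar y)\big)d\mu_n(x)d\mu_n(y),\label{sym}
\end{align}
where the second equality comes from exchanging $x$ and $y$ and averaging, and
\[
Q_n(x,y)=\frac{(X_n(x)-X_n(y))\cdot(x-y)}{|x-y|^2}.
\]
The integrals converge absolutely because each $\mu_n$ has a bounded density.

The functions $\operatorname{div}X_n$ are uniformly bounded, equal to $2$ on $D_{\epsilon_n}$, and
zero outside $D_{2\epsilon_n}$. By \eqref{R} and \eqref{neck}, the left side of \eqref{sym} tends
to $2m$. The kernels $Q_n$ are uniformly bounded, equal to $1$ when $|x|,|y|<\epsilon_n$, and
satisfy $|Q_n|\le8\epsilon_n/r$ when $\max(|x|,|y|)\ge r>4\epsilon_n$. By \eqref{neck}, the right
side tends to $(1+\tau)m^2/(4\pi)$. This proves \eqref{mass}. In particular, $\mu$ has no atom on
$\p\Sigma$, and every atom has mass $8\pi$.

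\smallskip\noindent\emph{Step 3. If $m=0$, then $e^{u_n}$ is bounded in $L^2$ near $p$.}
Take the chart so small that $\mu_n(D)\le\pi/2$ for large $n$. For $x\in D_{1/2}$,
\eqref{rep}--\eqref{N} and Jensen's inequality give
\[
e^{2u_n(x)}\le C\exp\left(\frac1{\mu_n(D)}\int_D\log\frac2{|x-y|}\,d\mu_n(y)\right)
\le\frac C{\mu_n(D)}\int_D\frac{d\mu_n(y)}{|x-y|}.
\]
Now integrate in $x$.

\smallskip\noindent\emph{Step 4. Conclusion.}
Suppose that $m>0$ at some $p$. By \eqref{mass}, $\tau\ge0$ and $(1+\tau)m=8\pi$. For
$y\in D_{\epsilon_n}$ we have $N(x,y)\ge-\frac{1+\tau}{2\pi}\log(|x|+\epsilon_n)$. So
\eqref{rep}--\eqref{N} give
\[
\liminf_{n\to\infty}u_n(x)\ge-4\log|x|-C\qquad\text{for }x\in D_{1/2}\setminus\{0\},
\]
and $Z_n\to\infty$ by Fatou's lemma. By Step 3, $\mu$ then vanishes near every point that is not
an atom. Thus $\rho$ is the sum of the masses of the atoms, which contradicts
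$\rho\notin8\pi\mathbb N$.

Hence $\mu$ has no atoms, and $e^{u_n}$ is bounded in $L^2(\Sigma)$ by Step 3. As $Z_n\ge1/C$, we
get $\|u_n\|^2=\int u_nd\mu_n\le C\|u_n\|$. So $(u_n)$ is bounded in $H$, and the lemma follows
from $u_n=\rho_n\nabla L(u_n)$ and the compactness of $\nabla L$.
\end{proof}

\subsection{An improved Trudinger-Moser inequality}\label{2.2}

\begin{lemma}\label{conc}
Suppose that $J_\rho(u_n)\to-\infty$ and that $e^{u_n}dv_g/\int_\Sigma e^{u_n}dv_g$ converges
weakly to a measure $\sigma$ on $\overline\Sigma$. Then $\supp\sigma$ has at most $k$ points.
\end{lemma}

\begin{proof}
We have $t_n:=\|u_n\|\to\infty$, and $L(u_n)\ge t_n^2/(2\rho)$ for large $n$. We may assume that
$t_n^{-2}|\nabla_gu_n|^2dv_g$ converges weakly to a probability measure $\nu$ on $\overline\Sigma$.

Let $p\in\supp\sigma$. Take a cut-off function $0\le\chi\le1$, compactly supported in a chart at
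$p$ and equal to $1$ on an open neighborhood $V$ of $p$. Put $v_n=\chi\,(u_n-t_n^{3/2})^+$. By the
Sobolev inequality, $\|(u_n-t_n^{3/2})^+\|_{L^2}\le t_n^{-3/2}\|u_n\|_{L^4}^2\le Ct_n^{1/2}$, so
\[
\limsup_{n\to\infty}\,t_n^{-2}\int_\Sigma|\nabla_gv_n|^2dv_g\le\int\chi^2d\nu.
\]
Apply \eqref{MT} to $v_n$, extended by zero to $\B$ if $p\in\p\Sigma$. Since $\sigma(V)>0$ and the
Dirichlet integral is conformally invariant,
\begin{equation}\label{local}
\frac{t_n^2}{2\rho}\le L(u_n)\le C+\log\int_Ve^{u_n}dv_g
\le C+t_n^{3/2}+\frac1{16\pi}\int_\Sigma|\nabla_gv_n|^2dv_g.
\end{equation}
Divide by $t_n^2$, let $n\to\infty$, and then shrink the support of $\chi$ to $p$. We obtain
$\nu(\{p\})\ge8\pi/\rho>1/(k+1)$, which can hold for at most $k$ points.
\end{proof}

Let $S^1\subset\C$ be the unit circle. The surface $\overline\Sigma$ deformation retracts onto a
finite connected graph in its interior. As $\Sigma$ is not simply connected, the graph contains a
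cycle, and it retracts onto that cycle. So there are continuous maps $c:S^1\to\Sigma$ and
$f:\overline\Sigma\to S^1$ with $f\circ c=\mathrm{Id}$. Put $F=(f,f^2,\dots,f^k)$, and define a
continuous map $M:H\to\C^k$ by
\begin{equation}\label{M}
M(u)=\frac{\int_\Sigma Fe^udv_g}{\int_\Sigma e^udv_g}.
\end{equation}

\begin{lemma}\label{lower}
There is $A\in\mathbb R$ such that $J_\rho(u)\ge A$ whenever $M(u)=0$.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{conc} gives a probability measure $\sigma$, supported on at most $k$ points,
with $\int F\,d\sigma=0$. Then $\int P(f)\,d\sigma=P(0)$ for every polynomial $P$ of degree at most
$k$. For $P(\zeta)=\prod_{p\in\supp\sigma}(1-\zeta/f(p))$ this reads $0=1$.
\end{proof}

\subsection{A continuous map from a sphere to low sub-levels of $J_\rho$}\label{2.3}

We say that a probability measure $\sigma$ on $S^1$ \emph{represents} the point
$\int(\zeta,\zeta^2,\dots,\zeta^k)\,d\sigma(\zeta)$ of $\C^k$. The set $K$ of all such points is
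compact and convex.

\begin{lemma}[Carath\'eodory]\label{cara}
Each $z\in\p K$ is represented by exactly one measure $\sigma_z$. This measure is supported on at
most $k$ points and is weakly continuous in $z$. The origin is an interior point of $K$.
\end{lemma}

\begin{proof}
Take a nonconstant real affine function $\ell$ with $\ell\ge0$ on $K$ and $\ell(z)=0$. Then
$q(\zeta)=\ell(\zeta,\dots,\zeta^k)$ is a nonzero, nonnegative trigonometric polynomial of degree
at most $k$. Its zeros are multiple, so there are at most $k$ of them. Any $\sigma$ representing
$z$ has $\int q\,d\sigma=0$ and is therefore supported on these zeros. Its weights are determined
by $z$, because a Vandermonde matrix is invertible. If $z_n\to z$ in $\p K$, every weak limit point
of $\sigma_{z_n}$ represents $z$, so $\sigma_{z_n}\to\sigma_z$. Finally, $0$ is represented by
normalized arc length, whose support is infinite, so $0\in K\setminus\p K$.
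\end{proof}

\begin{lemma}\label{test}
There are continuous maps $\Phi_\lambda:\p K\to H$, $\lambda>1$, such that
$J_\rho(\Phi_\lambda(z))\to-\infty$ and $M(\Phi_\lambda(z))\to z$ as $\lambda\to\infty$, uniformly
in $z\in\p K$.
\end{lemma}

\begin{proof}
Extend $(\overline\Sigma,g)$ to a closed Riemannian surface with distance $d$. Fix $\delta>0$
smaller than its injectivity radius and than $d(c(S^1),\p\Sigma)$. With $\omega=8\pi$,
\begin{equation}\label{area}
|\{x\in\Sigma:d(x,y)<t\}|=\frac\omega8t^2+O(t^3)\qquad\text{uniformly for }y\in c(S^1),\ 0<t\le\delta.
\end{equation}
For $y\in c(S^1)$ let $b_y(x)=4\min\{\log\lambda,\ \log^+(\delta/d(x,y))\}$. Integrating these
radial functions with the help of \eqref{area}, we find, uniformly in $y$,
\begin{equation}\label{b}
\int_\Sigma|\nabla_gb_y|^2dv_g=4\omega\log\lambda+O(1),\quad
\int_\Sigma e^{b_y}dv_g=\frac\omega4\delta^2\lambda^2+O(\lambda),\quad
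\int_\Sigma b_y\,dv_g=O(1).
\end{equation}
Define
\begin{equation}\label{Phi}
\Phi_\lambda(z)=\log\int_{S^1}e^{b_{c(\zeta)}}\,d\sigma_z(\zeta).
\end{equation}
This function is Lipschitz and nonnegative, and it vanishes on $\p\Sigma$. For fixed $\lambda$,
the map $y\mapsto e^{b_y}$ is continuous into $W^{1,2}(\Sigma)$ by dominated convergence. Hence
$\Phi_\lambda$ is continuous by Lemma \ref{cara}.

Write $\sigma_z=\sum_it_i\delta_{\zeta_i}$, with at most $k$ terms. At almost every point,
$\nabla_g\Phi_\lambda(z)$ is a convex combination of the vectors $\nabla_gb_{c(\zeta_i)}$, so
$|\nabla_g\Phi_\lambda(z)|^2\le\sum_i|\nabla_gb_{c(\zeta_i)}|^2$. By \eqref{b},
\[
J_\rho(\Phi_\lambda(z))\le2(k\omega-\rho)\log\lambda+C\to-\infty.
\]
Outside any fixed ball about $y$, the function $e^{b_y}$ is bounded independently of $\lambda$.
So \eqref{b} and the uniform continuity of $F$ give
$\lambda^{-2}\int_\Sigma Fe^{b_y}dv_g\to\frac\omega4\delta^2F(y)$, uniformly in $y$. Since
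$F(c(\zeta))=(\zeta,\dots,\zeta^k)$, it follows that $M(\Phi_\lambda(z))\to\int F\circ c\,d\sigma_z=z$
uniformly.
\end{proof}

\subsection{Existence for nearby parameters}\label{2.4}

\begin{lemma}\label{dense}
For every $a\in(0,\rho)$ there is $s\in[a,\rho]$ such that $J_s$ has a critical point.
\end{lemma}

\begin{proof}
Let $Tu$ be the point of the segment $\{s\nabla L(u):a\le s\le\rho\}$ nearest to $u$. The nearest
point is unique and $\nabla L$ is continuous and compact, so $T:H\to H$ is continuous and compact.
It suffices to find a fixed point of $T$.

Let $s\in[a,\rho]$ and $w=Tu-u$. The nearest point satisfies
$\langle Tu-s\nabla L(u),w\rangle\le0$, that is, $\langle u-s\nabla L(u),w\rangle\le-\|w\|^2$.
Since $L$ is convex, for $0\le t\le1$ we have
\begin{equation}\label{descent}
J_s(u+tw)-J_s(u)\le t\langle u-s\nabla L(u),w\rangle+\frac{t^2}2\|w\|^2\le-\frac t2\|Tu-u\|^2.
\end{equation}

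Take $A$ from Lemma \ref{lower}. By Lemma \ref{test}, we can fix $\lambda$ so that
$J_\rho(\Phi_\lambda(z))<A$ and $|M(\Phi_\lambda(z))-z|<|z|$ on $\p K$. Extend $\Phi_\lambda$ to
$\gamma:K\to H$ by $\gamma(tz)=t\Phi_\lambda(z)$ for $z\in\p K$, $0\le t\le1$. Let $B$ be an upper
bound for both $J_a$ and $J_\rho$ on the compact set $\gamma(K)$.

Fix $n\ge1$. On $\p K$, join $\gamma,T\gamma,\dots,T^n\gamma$ successively by straight segments.
By \eqref{descent} this homotopy stays in $\{J_\rho<A\}$, where $M\ne0$. So, as maps
$\p K\to\C^k\setminus\{0\}$, $M\circ T^n\circ\gamma$ is homotopic to $M\circ\gamma$, which is
linearly homotopic to the inclusion. By the Brouwer degree, $M(T^n\gamma(z_n))=0$ for some
$z_n\in K$.

Put $u_j=T^j\gamma(z_n)$ for $0\le j\le n$. Then $J_\rho(u_n)\ge A$. By \eqref{descent},
$J_\rho(u_j)\ge A$ and $J_a(u_j)\le B$ for all these $j$, and
\[
\frac{\rho-a}2\|u_j\|^2=\rho J_a(u_j)-aJ_\rho(u_j)\le\rho B-aA,\qquad
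\sum_{j=0}^{n-1}\|Tu_j-u_j\|^2\le2(B-A).
\]
Thus one of the $u_j$, call it $v_n$, lies in a ball independent of $n$ and satisfies
$\|Tv_n-v_n\|^2\le2(B-A)/n$. As $T$ is compact and continuous, a subsequence of $(v_n)$ converges
to a fixed point of $T$.
\end{proof}

\subsection{Existence for all $\rho\in(8k\pi,8(k+1)\pi)$}\label{2.5}

\begin{proof}[Proof of Theorem \ref{thm1}]
Letting $a\uparrow\rho$ in Lemma \ref{dense}, we obtain $\rho_n\to\rho$ and critical points $u_n$
of $J_{\rho_n}$. By Lemma \ref{compact}, a subsequence converges to a solution of \eqref{Dir}.
\end{proof}

\section{The Neumann boundary value problem}\label{sec3}

Now fix $\rho\in(4k\pi,4(k+1)\pi)$ and let $H=\{u\in W^{1,2}(\Sigma):\int_\Sigma u\,dv_g=0\}$, with
the same inner product. Define $L$ and $J_s$ by \eqref{J}. They have the properties listed there,
except that the critical points of $J_s$ now solve \eqref{Neu} with parameter $s$. We establish
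Lemmas \ref{compact}, \ref{lower} and \ref{test} in this setting, giving all the changes.

\subsection{Compactness analysis}

\begin{lemma}\label{compact2}
Lemma \ref{compact} holds in the present setting.
\end{lemma}

\begin{proof}
In Step 1, $w_n$ solves the Neumann problem whose right side is $\operatorname{sign}(u_n)$ minus
its mean, so again $|w_n|\le C$. In \eqref{rep} take $\tau=0$ if $p\in\Sigma$ and $\tau=1$ if
$p\in\p\Sigma$. The functions $R_n$ are bounded in $L^1(D)$. Their Laplacians come from the term
$\rho_n/|\Sigma|$ and are uniformly bounded. If $p\in\p\Sigma$, then $\p R_n/\p x_2=0$ on
$\{x_2=0\}$, and we extend $R_n$ to $\B$ by even reflection. Interior $W^{2,q}$ estimates with
$q>2$ give \eqref{R}.

The derivation of \eqref{mass} and Steps 3 and 4 use only \eqref{rep}--\eqref{N} and $Z_n\ge1/C$,
so they apply unchanged. By \eqref{mass}, an atom now has mass $8\pi$ in $\Sigma$ and $4\pi$ on
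$\p\Sigma$. The contradiction in Step 4 comes from $\rho\notin4\pi\mathbb N$.
\end{proof}

\subsection{An improved Trudinger-Moser inequality}

Let $c:S^1\to\p\Sigma$ parametrize one boundary component. Set $f=c^{-1}$ on this component and
$f=1$ on the others, and extend $f$ to a continuous map $\overline\Sigma\to\C$ by Tietze's theorem.
Define $M$ by \eqref{M}, with
\begin{equation}\label{F2}
F=\big(f,\ f^2,\ \dots,\ f^{k-1},\ f^k+1-|f|\big).
\end{equation}
On $\p\Sigma$ we have $|f|=1$, and hence $F=(f,\dots,f^k)$ there.

\begin{lemma}\label{lower2}
Lemma \ref{lower} holds in the present setting.
\end{lemma}

\begin{proof}
Suppose that $M(u_n)=0$ and $J_\rho(u_n)\to-\infty$. Define $\sigma$ and $\nu$ as in Lemma
\ref{conc} and its proof, so that $\int F\,d\sigma=0$. For $p\in\supp\sigma\cap\Sigma$ that proof
gives $\nu(\{p\})\ge8\pi/\rho$. For $p\in\supp\sigma\cap\p\Sigma$ we extend $v_n$ to $\B$ by even
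reflection, which doubles its energy. Then \eqref{local} holds with $\frac1{8\pi}$ in place of
$\frac1{16\pi}$, and $\nu(\{p\})\ge4\pi/\rho$. Since $\rho<4(k+1)\pi$,
\[
2\,\#(\supp\sigma\cap\Sigma)+\#(\supp\sigma\cap\p\Sigma)\le k.
\]
If $\supp\sigma\subset\p\Sigma$, the proof of Lemma \ref{lower} gives a contradiction. Otherwise
$\supp\sigma$ has at most $k-1$ points. Let $P(\zeta)$ be the product of the factors
$1-\zeta/f(p)$ over those $p\in\supp\sigma$ with $f(p)\ne0$. As $\deg P\le k-1$, the first $k-1$
components of $\int F\,d\sigma=0$ give
\[
1=P(0)=\int P(f)\,d\sigma=\sigma(\{f=0\}).
\]
But then the last component of $\int F\,d\sigma$ equals $1$, again a contradiction.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm2}}

In the proof of Lemma \ref{test}, let $\delta>0$ be smaller than the injectivity radius. The curve
$c$ now lies in the smooth boundary, so \eqref{area} and \eqref{b} hold with $\omega=4\pi$. The
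function \eqref{Phi} lies between $0$ and $\sum_ib_{c(\zeta_i)}$, so by \eqref{b} its mean is
bounded uniformly in $\lambda$ and $z$. Subtracting the mean puts it in $H$, changes $L$ by $O(1)$,
and changes neither the Dirichlet integral nor $M$. We still have $\rho>k\omega$ and
$F(c(\zeta))=(\zeta,\dots,\zeta^k)$. Hence Lemma \ref{test} holds in the present setting.

The proof of Lemma \ref{dense} uses only Lemmas \ref{lower}--\ref{test}, the convexity of $L$ and
the compactness of $\nabla L$. It therefore gives $\rho_n\to\rho$ and critical points $u_n$ of
$J_{\rho_n}$. By Lemma \ref{compact2}, a subsequence converges to a solution of \eqref{Neu}. \qed

\end{document}
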